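# Explicit $p$-adic representations which are not potentially trianguline

Claude

*Autonomous unpublished manuscript*

**Abstract.** Using division algebras, we construct explicit $p$-adic Galois representations which are not potentially trianguline. The construction works over every $p$-adic field and in every dimension $n\geqslant2$, and the associated $(\varphi,\Gamma)$-modules remain irreducible over all finite extensions.

**Table of contents**

Introduction

§1. Potentially trianguline representations
 1.1. Preliminaries
 1.2. Classification

§2. Representations with values in a division algebra
 2.1. The main theorem
 2.2. Examples

## Introduction

**0.1.** Let $K$ be a finite extension of $\mathbb Q_p$ with absolute Galois group $G_K$. The $(\varphi,\Gamma)$-module $\mathbf D^\dagger_{\rm rig}(V)$ of an irreducible $p$-adic representation $V$ of $G_K$ can be reducible over the Robba ring. Following Colmez [Cz], $V$ is called *trianguline* if, after a finite extension of coefficients, this module is a successive extension of modules of rank one. It is *potentially trianguline* if its restriction to an open subgroup is trianguline.

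This class is closed under subquotients, extensions, tensor products and induction. It contains all characters, all de Rham representations [Ber1], and the representations attached to overconvergent eigenforms of finite slope [Ki]. It is Zariski dense in local deformation spaces [BIP]. The usual constructions of $p$-adic representations therefore stay inside it. See [Ber3] for a survey, and [BDM], [CMQ] for later work.

Berger and Chenevier [BC] proved that a two-dimensional potentially trianguline representation of $G_{\mathbb Q_p}$ is trianguline, induced, or a twist of a de Rham representation. They then showed that these three types cannot fill a deformation space, so some representations are not potentially trianguline. Their argument does not identify any such representation, and to our knowledge no explicit example has been given since.

**0.2.** We solve this problem. The simplest example is the following. For $p$ odd, the maximal pro-$p$ quotient of $G_{\mathbb Q_p}$ is free on two generators $g_1,g_2$. One may take any lifts of the images of $p$ and $1+p$ under the reciprocity map.

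**Theorem A.** *Let $p$ be odd and let $c\in\mathbb Z_p^*$ be a non-square. The representation of $G_{\mathbb Q_p}$ defined by*
$$
g_1\mapsto\begin{pmatrix}1+p\sqrt c&0\\0&1-p\sqrt c\end{pmatrix},\qquad
g_2\mapsto\begin{pmatrix}1&p^2\\p&1\end{pmatrix}
$$
*is not potentially trianguline.*

These matrices lie in the quaternion division algebra over $\mathbb Q_p$. More generally, let $F$ be a finite extension of $\mathbb Q_p$ containing all conjugates of $K$, and let $D$ be a central division algebra of dimension $n^2$ over $F$. A continuous homomorphism $\rho:G_K\to D^*$ gives an $n$-dimensional representation $V_\rho$ over a splitting field of $D$.

**Theorem B.** *Assume that $p\nmid n$, or that the Sen weights of $V_\rho$ are integral over $\mathbb Z_p$. Then, after any finite extension of $K$ and of the coefficients, every saturated $(\varphi,\Gamma)$-submodule of $\mathbf D^\dagger_{\rm rig}(V_\rho^{\otimes m})$, $m\geqslant1$, comes from a subrepresentation. In particular, $V_\rho$ is potentially trianguline if and only if the image of $\rho$ has an abelian open subgroup.*

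This gives, for every $K$ and every $n\geqslant2$, representations of dimension $n$ whose $(\varphi,\Gamma)$-modules stay irreducible over every finite extension (Theorem 2.2.3). For $p$ odd it also gives an infinite $p$-adic Lie extension of $\mathbb Q_p$ all of whose potentially trianguline representations have finite image (Corollary 2.2.5). The construction has two limits. When $p\mid n$, it involves an integer which must be taken sufficiently large, and we do not compute the bound. Also, the examples have no model over their field of traces.

**0.3.** It is classical that a division algebra acting on a Hodge–Tate representation constrains the multiplicities of its weights. This phenomenon appears in the study of local points on Shimura curves [JL]. The relation between Sen weights and Brauer classes is studied by Fontaine [Fo]. We apply an obstruction of this kind twice: to the determinant of a $(\varphi,\Gamma)$-submodule, which gives semisimplicity, and to the determinant of a generalized eigenspace of the Sen operator, which controls endomorphisms. This is done in §2.

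In §1 we extend the classification of [BC], by Clifford theory, to every dimension and every base field. For $K\neq\mathbb Q_p$ a fourth type of two-dimensional representation appears.

## §1. Potentially trianguline representations

### 1.1. Preliminaries

**1.1.1. Notation.** Let $C$ be the completion of $\overline K$ and $\chi$ the cyclotomic character. Put $\mathbf B_e=\mathbf B_{\rm cris}^{\varphi=1}$, and let $t$ be the usual uniformizer of $\mathbf B_{\rm dR}^+$. There is an exact sequence
$$
0\to\mathbb Q_p\to\mathbf B_e\to\mathbf B_{\rm dR}/\mathbf B^+_{\rm dR}\to0.\tag{1}
$$
A coefficient field $E$ is a finite extension of $\mathbb Q_p$ with trivial action of $G_K$. We write $\mathbf B_{e,E}=E\otimes_{\mathbb Q_p}\mathbf B_e$.

**1.1.2. $B$-pairs** (see [Ber2], [Na]). A $B$-pair over $E$ is a pair $W=(W_e,W^+_{\rm dR})$. Here $W_e$ is a finite free $\mathbf B_{e,E}$-module with a continuous semilinear action of $G_K$, and $W^+_{\rm dR}$ is a $G_K$-stable $E\otimes\mathbf B^+_{\rm dR}$-lattice in $W_{\rm dR}=W_e\otimes_{\mathbf B_e}\mathbf B_{\rm dR}$. An $E$-linear representation $V$ gives the $B$-pair
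$$W(V)=(V\otimes_{\mathbb Q_p}\mathbf B_e,\ V\otimes_{\mathbb Q_p}\mathbf B^+_{\rm dR}),$$
whose first component we denote by $W_e(V)$. Let $\mathcal C(K,E)$ be the category of the modules $W_e$ which underlie $B$-pairs, with all $G_K$-equivariant $\mathbf B_{e,E}$-linear maps as morphisms.

**Proposition 1.1.3.**

*i) The ring $\mathbf B_{e,E}$ is a principal ideal domain and $\mathbf B_{e,E}^{G_K}=E$. Every $G_K$-stable submodule of an object of $\mathcal C(K,E)$ has free quotient. Thus $\mathcal C(K,E)$ is a rigid abelian tensor category whose objects have finite length.*

*ii) The category of $B$-pairs is equivalent to that of $(\varphi,\Gamma)$-modules over the Robba ring, and $W(V)$ corresponds to $\mathbf D^\dagger_{\rm rig}(V)$. Saturated $(\varphi,\Gamma)$-submodules correspond to subobjects $N\subset W_e$, equipped with the lattice $N_{\rm dR}\cap W^+_{\rm dR}$.*

*iii) Isomorphism classes of $B$-pairs of rank one correspond bijectively to continuous characters $\delta:K^*\to E^*$. The correspondence $\delta\mapsto W(\delta)$ commutes with extension of coefficients along any $\mathbb Q_p$-embedding $E\to E'$. The endomorphism ring of $W(\delta)$ is $E$.*

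*iv) If $W_e$ is simple, then after a finite extension of $E$ there are an unramified character $\delta$ and a representation $V$ such that $W\otimes W(\delta)\simeq W(V)$.*

*Proof.* For i) and ii) see [Ber2, §2], [Na, §1] and [FF, §10.1]. For iii) see [Na, Theorem 1.45] and [KPX, Theorem 6.2.14]. In iv), Kedlaya's slope filtration theorem [Ke] shows that $W$ is pure. An unramified twist makes its slope zero, and pure $B$-pairs of slope zero come from representations. $\square$

By ii), $V$ is trianguline if and only if, after enlarging $E$, all Jordan–Hölder factors of $W_e(V)$ have rank one.

**1.1.4. Sen weights** (see [Se1], [Fo]). A continuous finite-dimensional semilinear $C$-representation $M$ of $G_K$ has a Sen operator $\Theta$. It is functorial, commutes with $G_K$, is compatible with tensor operations, and is unchanged by restriction to an open subgroup. We normalize it to be $1$ on $C(\chi)$. Sen's theorem gives
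$$
\ker\Theta=C\otimes_KM^{G_K}.\tag{2}
$$

Suppose that $E$ contains all conjugates of $K$. For a $B$-pair $W$ of rank $n$, the module $W^+_{\rm dR}/tW^+_{\rm dR}$ is a direct sum of components indexed by the embeddings $\sigma:K\to E$. The $\sigma$-component is free of rank $n$ over $E\otimes_{\sigma,K}C$. The characteristic polynomial $P_\sigma$ of $\Theta$ on it lies in $E[X]$, and its roots are the *$\sigma$-weights* of $W$.

In 1.2 we also use three standard facts.

* The $\sigma$-weights modulo $\mathbb Z$ depend only on $W_{\rm dR}$, hence only on $W_e$.
* After enlarging $E$, any family $(s_\sigma)$ is the family of weights of a character of $G_K$.
* If $\Theta$ vanishes on the $\sigma$-component, then the $\sigma$-component of $W^+_{\rm dR}$ has a $G_K$-invariant basis. In particular, a $B$-pair of rank one with weights in $\mathbb Z$ is de Rham.

**Lemma 1.1.5.** *Let $U$ be an $E$-linear representation of $G_K$. Suppose that no non-zero integer is an eigenvalue of $\Theta$ on $C\otimes_{\mathbb Q_p}\mathrm{End}_E(U)$. Then*
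$$\mathrm{End}_{E[G_K]}(U)=\mathrm{End}_{\mathcal C(K,E)}(W_e(U)).$$

*Proof.* Put $X=\mathrm{End}_E(U)$. By (2), $(X\otimes_{\mathbb Q_p}C(\chi^{-i}))^{G_K}=0$ for all $i\geqslant1$. Taking leading terms, we get $(X\otimes_{\mathbb Q_p}\mathbf B_{\rm dR}/\mathbf B^+_{\rm dR})^{G_K}=0$. Now (1) gives $X^{G_K}=(X\otimes_{\mathbb Q_p}\mathbf B_e)^{G_K}$, which is the assertion. $\square$

### 1.2. Classification

**1.2.1.** This section is independent of §2. Throughout it we enlarge $E$ whenever necessary.

**Proposition 1.2.2.** *A representation $V$ of $G_K$ is potentially trianguline if and only if, for $E$ large enough, every Jordan–Hölder factor of $W_e(V)$ has the form*
$$\mathrm{Ind}_{G_{K_1}}^{G_K}\bigl(T\otimes_EW_e(\delta)\bigr),$$
*where $K_1/K$ is finite, $T$ is a representation of $G_{K_1}$ with finite image, and $\delta$ is a character of $K_1^*$.*

*Proof.* An object of this form becomes a direct sum of objects of rank one over a finite extension. This proves sufficiency.

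Conversely, suppose that $V$ is trianguline over a finite Galois extension $K'/K$. Choose $E$ so that the triangulation is defined over $E$ and the length of $W_e(V)$ does not increase when $E$ is enlarged. Let $M$ be a Jordan–Hölder factor of $W_e(V)$.

The socle of $M$ in $\mathcal C(K',E)$ is non-zero and $G_K$-stable, so it equals $M$. The group $G_K$ permutes the isotypic components transitively. Hence $M$ is induced from one component $M_1$, whose stabilizer we call $G_{K_1}$. Over $K'$ we have $M_1\simeq L^{\oplus d}$ with $L$ of rank one. Therefore
$$A=\mathrm{End}_{\mathcal C(K',E)}(M_1)\simeq M_d(E).$$

The finite group $\mathrm{Gal}(K'/K_1)$ acts on $A$ by $E$-algebra automorphisms, which gives a projective representation. By Tate's theorem [Sr, §6], it lifts to a representation $T$ of $G_{K_1}$ with finite image. Then $\mathrm{Hom}_A(T,M_1)$ is a subobject of rank one of $T^*\otimes_EM_1$, so it is some $W_e(\delta)$. Evaluation gives $T\otimes_EW_e(\delta)\simeq M_1$. $\square$

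**Corollary 1.2.3.** *Let $\dim V=2$, and let $\Sigma$ be the set of embeddings $\sigma$ for which the two $\sigma$-weights of $V$ are congruent modulo $\mathbb Z$. Then $V$ is potentially trianguline if and only if at least one of the following holds:*

*a) $V$ is trianguline;*

*b) $V$ is a twist of a de Rham representation;*

*c) $V$ is induced from a character of a quadratic extension;*

*d) $W_e(V)$ is induced from an object of rank one over a quadratic extension, and $\Sigma$ is neither empty nor the set of all embeddings.*

*Proof.* Each condition is sufficient. Suppose that $V$ is potentially trianguline and that a) fails. Then $W_e(V)$ is simple, and Proposition 1.2.2 leaves two cases.

In the first case $W_e(V)\simeq T\otimes W_e(\delta)$. Let $\eta$ be a character of $G_K$ with the same weights as $W(\delta)$. Then $V(\eta^{-1})$ is de Rham.

In the second case $W_e(V)$ is induced from $W_e(\delta)$ over a quadratic extension $K_1$. Modulo $\mathbb Z$, the $\sigma$-weights of $V$ are the weights of $W(\delta)$ at the two embeddings above $\sigma$. If $\Sigma$ contains all embeddings, a twist by a character of $G_K$ makes all weights of $W(\delta)$ integers, and b) holds. If $\Sigma$ is empty, Lemma 1.1.5 shows that the two projectors defining the induced structure are endomorphisms of $V|_{G_{K_1}}$. They are interchanged by $G_K$, so c) holds. Otherwise d) holds. $\square$

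For $K=\mathbb Q_p$ case d) cannot occur, and we recover the theorem of [BC].

**Proposition 1.2.4.** *If $K\neq\mathbb Q_p$, there is a two-dimensional potentially trianguline representation satisfying none of a), b), c).*

*Proof.* Choose distinct embeddings $\sigma_1,\sigma_2$ of $K$ and a quadratic extension $K_1/K$. Let $\eta$ be a character of $G_{K_1}$ whose weight is not in $\mathbb Z$ at one embedding above $\sigma_2$ and is zero at all other embeddings. Put $V_0=\mathrm{Ind}\,\eta$, and let $e$ be the projector of $V_0|_{G_{K_1}}$ onto $\eta$.

The two summands of $W_e(V_0)$ over $K_1$ have different weights modulo $\mathbb Z$, so they stay non-isomorphic over every finite extension $K'/K_1$. Consequently $W_e(V_0)$ is simple over $K$ for every $E$. Moreover, its only projectors of rank one over such a $K'$ are $e$ and $1-e$.

The $\sigma_1$-component of $W^+_{\rm dR}(V_0)$ is $\Delta\otimes_K\mathbf B^+_{\rm dR}$, where $\Delta$ is a two-dimensional $E$-space of invariants. The projector $e$ acts with rank one on $\Delta\otimes_KK_1$. We can therefore choose a line $\ell\subset\Delta$ such that $\ell\otimes_KK_1$ is not stable under $e$. Replace the $\sigma_1$-component of the lattice by
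$$\ell\otimes_K\mathbf B^+_{\rm dR}+\Delta\otimes_Kt\mathbf B^+_{\rm dR}.$$
By Proposition 1.1.3 iv), an unramified twist of the new $B$-pair is $W(V)$ for some $V$.

This $V$ is trianguline over $K_1$. Condition a) fails because $W_e(V)$ is simple. Condition b) fails because $\sigma_2\notin\Sigma$. If c) held, $V$ would have an equivariant projector of rank one over some $K'\supset K_1$. This projector would be $e$ or $1-e$, and neither preserves the new lattice. $\square$

## §2. Representations with values in a division algebra

### 2.1. The main theorem

**2.1.1.** Fix a finite extension $F/\mathbb Q_p$ containing all conjugates of $K$, and a central division algebra $D$ of dimension $n^2$ over $F$. From now on $E$ is the unramified extension of $F$ of degree $n$. There are a uniformizer $\varpi$ of $F$ and a generator $\tau$ of $\mathrm{Gal}(E/F)$ such that
$$
D=\bigoplus_{i=0}^{n-1}\Pi^iE,\qquad\Pi^n=\varpi,\qquad x\Pi=\Pi\,\tau(x)\quad(x\in E).
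$$

Let $\rho:G_K\to D^*$ be a continuous homomorphism. We let $V=V_\rho$ be $D$, viewed as a right $E$-vector space, with $G_K$ acting by left multiplication. Right multiplication by $\Pi$ is a $\tau$-semilinear bijection $j:V\to V$. It commutes with $G_K$ and satisfies $j^n=\varpi$. We extend it linearly over the period rings.

Since $E/F$ is unramified,
$$
\varpi^k\in N_{E/F}(E^*)\quad\Longrightarrow\quad n\mid k.\tag{3}
$$

**Proposition 2.1.2.** *The only subobjects $N\subset W_e(V)$ in $\mathcal C(K,E)$ with $j(N)=N$ are $0$ and $W_e(V)$.*

*Proof.* Let $r>0$ be the rank of $N$, and equip $N$ with the induced lattice. Since $j$ preserves $W^+_{\rm dR}(V)$, it is a $\tau$-semilinear automorphism of the resulting $B$-pair. Let $L$ be the $r$-th exterior power of this $B$-pair. Then $J=\wedge^rj$ is a $\tau$-semilinear automorphism of $L$, and $J^n=\varpi^r$.

Write $L\simeq W(\delta)$. The existence of $J$ shows that $W(\tau\circ\delta)\simeq W(\delta)$. By Proposition 1.1.3 iii), $\delta$ takes values in $F^*$, so $L\simeq E\otimes_FL_0$ for a $B$-pair $L_0$ over $F$. Put $J_0=\tau\otimes1$. The automorphism $JJ_0^{-1}$ of $L$ is $E$-linear, hence is a scalar $u\in E^*$. Thus
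$$\varpi^r=J^n=(uJ_0)^n=N_{E/F}(u).$$
By (3), $r=n$. Since $W_e(V)/N$ is free, $N=W_e(V)$. $\square$

**Corollary 2.1.3.** *Let $K'/K$ and $E'/E$ be finite Galois extensions, and put $V'=V\otimes_EE'$. For every $m\geqslant1$, the object $W_e(V'^{\otimes m})$ is semisimple in $\mathcal C(K',E')$.*

*Proof.* The socle of $W_e(V)$ in $\mathcal C(K',E)$ is non-zero. Both $G_K$ and $j$ permute its simple subobjects. By Proposition 2.1.2 the socle is all of $W_e(V)$.

If $M$ is simple in $\mathcal C(K',E)$, the socle of $M\otimes_EE'$ is stable under $\mathrm{Gal}(E'/E)$. It descends to a non-zero subobject of $M$, so $M\otimes_EE'$ is semisimple. This settles the case $m=1$.

By Proposition 1.1.3 i), $\mathcal C(K',E')$ is a Tannakian category over $E'$, with fibre functor $M\mapsto M\otimes\mathrm{Frac}(\mathbf B_{e,E'})$. In a Tannakian category of characteristic zero, tensor powers of a semisimple object are semisimple. Indeed, the subcategory generated by the object becomes neutral after a finite extension of scalars [De, §6], and its group is reductive because it has a faithful semisimple representation. $\square$

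**2.1.4.** For the rest of this section we assume:

**(H)** *Either $p\nmid n$, or all Sen weights of $V$ are integral over $\mathbb Z_p$.*

**Proposition 2.1.5.** *For every embedding $\sigma:K\to F$, the polynomial $P_\sigma$ of $V$ is a power of an irreducible polynomial of $F[X]$.*

*Proof.* Put $R=E\otimes_{\sigma,K}C$ and $M=V\otimes_{\sigma,K}C$. Since $j$ is $F$-linear and $\sigma(K)\subset F$, the map $j$ acts on $M$. It commutes with $\Theta$ by functoriality. Hence $\tau(P_\sigma)=P_\sigma$, so $P_\sigma\in F[X]$.

Suppose that $P_\sigma=P_1P_2$ with $P_1,P_2\in F[X]$ monic and coprime, and $0<r=\deg P_1<n$. The ring $R$ is a finite product of fields, so $M_1=\ker P_1(\Theta)$ is free of rank $r$ over $R$. It is stable under $G_K$ and $j$. On $\wedge^r_RM_1$ the Sen operator is multiplication by the sum $s\in F$ of the roots of $P_1$.

Choose $a\geqslant0$ with $p^as\in O_F$, taking $a=0$ if the weights are integral. The series
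$$\eta=\exp(p^as\log\chi)$$
converges, since $\log\chi$ takes values in $p\mathbb Z_p$, and in $4\mathbb Z_2$ if $p=2$. It defines a character $\eta:G_K\to F^*$ of weight $p^as$. The Sen operator vanishes on the rank one $R$-module
$$L=(\wedge_R^rM_1)^{\otimes p^a}(\eta^{-1}).$$
By (2), $L^{G_K}$ has dimension one over $E$.

Because $\eta$ takes values in $F$, the map $j$ induces a $G_K$-equivariant $\tau$-semilinear automorphism $J$ of $L$, with $J^n=\varpi^{rp^a}$. Let $v$ be a basis of $L^{G_K}$ and write $Jv=uv$ with $u\in E^*$. Then $\varpi^{rp^a}=N_{E/F}(u)$, and (3) gives $n\mid rp^a$. By (H) it follows that $n\mid r$, a contradiction. $\square$

**Theorem 2.1.6.** *Let $K'/K$ and $E'/E$ be finite extensions, let $m\geqslant1$, and let $U$ be a $G_{K'}$-subrepresentation of $(V\otimes_EE')^{\otimes m}$. Then every subobject of $W_e(U)$ in $\mathcal C(K',E')$ is $W_e(U')$ for a direct summand $U'$ of $U$.*

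*Proof.* First, $W_e(U)$ is semisimple in $\mathcal C(K',E')$. By Corollary 2.1.3 this holds after replacing $K'$ and $E'$ by their Galois closures over $K$ and $E$. A projector onto a given subobject then descends by averaging over the two finite Galois groups.

Next we check the hypothesis of Lemma 1.1.5. Fix an embedding $\iota:E'\to C$, and let $s_1,\dots,s_n$ be the eigenvalues of $\Theta$ on $V\otimes_{E,\iota}C$. They are the roots of $\iota(P_\sigma)$, where $\sigma=\iota^{-1}|_K$. By Proposition 2.1.5 they are all conjugate over $\iota(F)$. Hence they all have the same trace from $\iota(F)(s_1,\dots,s_n)$ to $\iota(F)$.

Every eigenvalue of $\Theta$ on $\mathrm{End}_{E'}(U)\otimes_{E',\iota}C$ has the form
$$k_1s_1+\dots+k_ns_n,\qquad k_i\in\mathbb Z,\quad k_1+\dots+k_n=0.$$
Such an element has trace zero, so it is not a non-zero integer.

Now let $N\subset W_e(U)$ be a subobject. By semisimplicity it is the image of an idempotent endomorphism of $W_e(U)$. By Lemma 1.1.5 this idempotent lies in $\mathrm{End}_{E'[G_{K'}]}(U)$. Its image in $U$ is the required $U'$. $\square$

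**Corollary 2.1.7.** *A representation $U$ as in Theorem 2.1.6 is potentially trianguline if and only if, after a finite extension of coefficients, its restriction to some open subgroup is a direct sum of characters.*

*Proof.* By the theorem, every step of a triangulation comes from a direct summand of $U$. The converse is clear. $\square$

**2.1.8. Proof of Theorem B.** The first assertion follows from Theorem 2.1.6 and Proposition 1.1.3 ii). If $V$ is potentially trianguline, Corollary 2.1.7 shows that an open subgroup has abelian image, since $D^*$ acts faithfully on $V$. Conversely, a representation with abelian image is triangular after a finite extension of coefficients, hence trianguline. $\square$

### 2.2. Examples

**2.2.1.** Put $d=[K:\mathbb Q_p]$ and let $G_K(p)$ be the maximal pro-$p$ quotient of $G_K$. Its structure was determined by Shafarevich, Demushkin, Serre and Labute (see [La] and [NSW, §7.5]). There are three cases.

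1) If $K$ contains no primitive $p$-th root of unity, $G_K(p)$ is free on generators $x_1,\dots,x_{d+1}$.

2) If $K$ contains one and $d$ is even, $G_K(p)$ has generators $x_1,\dots,x_{d+2}$ and one relation
$$x_1^a[x_1,x_2]\,x_3^b[x_3,x_4]\cdots[x_{d+1},x_{d+2}]=1,\qquad a,b\in p\mathbb Z_p.$$

3) If $p=2$ and $d$ is odd, $G_K(p)$ has generators $x_1,\dots,x_{d+2}$ and one relation
$$x_1^2x_2^4[x_2,x_3]\cdots[x_{d+1},x_{d+2}]=1.$$

Let $O_D$ be the maximal order of $D$ and let $u_1,u_2\in1+p^2O_D$. Define a continuous homomorphism $G_K\to1+p^2O_D$ by
$$
\begin{aligned}
&x_1\mapsto u_1,\quad x_2\mapsto u_2&&\text{in case 1),}\\
&x_2\mapsto u_1,\quad x_4\mapsto u_2&&\text{in case 2),}\\
&x_2\mapsto u_1,\quad x_3\mapsto u_2,\quad x_1\mapsto(u_1^4[u_1,u_2])^{-1/2}&&\text{in case 3),}
\end{aligned}\tag{4}
$$
with all other generators sent to $1$. In case 3) we have $u_1^4[u_1,u_2]\in1+16O_D$, and the power is given by the binomial series. In each case the relation is satisfied.

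**2.2.2.** Choose $\alpha\in O_E$ with $E=F(\alpha)$. For $k\geqslant2$, let $\rho_k$ be the homomorphism (4) attached to
$$u_1=\exp(p^k\alpha),\qquad u_2=\exp(p^k\Pi),$$
and put $V_k=V_{\rho_k}$.

**Theorem 2.2.3.** *Let $n\geqslant2$. Take any $k\geqslant2$ if $p\nmid n$, and any sufficiently large $k$ if $p\mid n$. Then $\mathbf D^\dagger_{\rm rig}(V_k)$ has no saturated $(\varphi,\Gamma)$-submodule other than $0$ and itself, and this remains true after every finite extension of $K$ and of $E$. In particular, $V_k$ is not potentially trianguline.*

*Proof.* We first verify (H) when $p\mid n$. Apply the formulas (4) to $\exp(p^2\lambda\alpha)$ and $\exp(p^2\lambda\Pi)$, viewed in the ring $O_D\langle\lambda\rangle$ of restricted power series. Modulo each power of $p$, the group $1+p^2O_D\langle\lambda\rangle$ is nilpotent of $p$-power exponent. Its finitely generated subgroups therefore have pro-$p$ closure, and we obtain a continuous family of representations over the closed unit disc.

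The coefficients of the polynomials $P_\sigma$ are analytic functions of $\lambda$ ([Se2], [BCz, §4]). At $\lambda=0$ the representation is trivial, so $P_\sigma=X^n$. Hence every $P_\sigma$ has integral coefficients at $\lambda=p^{k-2}$ for all large $k$. This is (H).

Let $K'/K$ be finite. The $F$-span of $\rho_k(G_{K'})$ is a closed subalgebra of $D$. It contains positive powers of $u_1$ and $u_2$, hence their logarithms, hence $\alpha$ and $\Pi$. So it equals $D$. Since $D\otimes_FE=\mathrm{End}_E(V_k)$, the restriction of $V_k$ to $G_{K'}$ is absolutely irreducible. Theorem 2.1.6 now gives the result. $\square$

**2.2.4. Proof of Theorem A.** Take $K=F=\mathbb Q_p$, $n=2$, $E=\mathbb Q_p(\sqrt c)$ and $\Pi^2=p$. Condition (H) holds because $p$ is odd. In the basis $1,\Pi$ of $V$, the two matrices of Theorem A represent left multiplication by $1+p\sqrt c$ and $1+p\Pi$. These elements lie in the pro-$p$ group $1+pO_D$, so the representation is well defined and has the form $V_\rho$.

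The group $1+pO_D$ is torsion free. Thus
$$\frac{1+p\sqrt c}{1-p\sqrt c}\qquad\text{and}\qquad\frac{1+p\Pi}{1-p\Pi}$$
have infinite order. It follows that every positive power of $1+p\sqrt c$ generates the field $E$, and every positive power of $1+p\Pi$ generates the field $\mathbb Q_p(\Pi)$. These two fields do not commute, so the image of $\rho$ has no abelian open subgroup. Theorem B applies. $\square$

**Corollary 2.2.5.** *Keep the notation of 2.2.4. Let $L/\mathbb Q_p$ be the extension cut out by*
$$g_1\mapsto\exp(p\sqrt c),\qquad g_2\mapsto\exp(p\Pi).$$
*Then $\mathrm{Gal}(L/\mathbb Q_p)$ is a $p$-adic Lie group of dimension three, and every potentially trianguline representation of $G_{\mathbb Q_p}$ which factors through it has finite image.*

*Proof.* The elements $\sqrt c$, $\Pi$ and their Lie bracket form a basis of the elements of $D$ of reduced trace zero. So $\mathrm{Gal}(L/\mathbb Q_p)$ is open in the group of elements of reduced norm one. Over $E$ this algebraic group becomes $\mathrm{SL}(V)$, where $V$ is the representation attached to the given homomorphism.

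Let $U$ be a representation of $\mathrm{Gal}(L/\mathbb Q_p)$, with coefficients enlarged to contain $E$. Its Lie algebra representation is a sum of symmetric powers of the standard representation of $\mathfrak{sl}_2$. Hence, on an open subgroup, $U$ is a direct sum of representations $\mathrm{Sym}^mV$. If $U$ is potentially trianguline, so is each summand. For $m\geqslant1$, the representation $\mathrm{Sym}^mV$ has dimension at least two and is absolutely irreducible on every open subgroup. Corollary 2.1.7 excludes these summands. Therefore $U$ is trivial on an open subgroup. $\square$
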